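\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf The Angle $\alpha$ from $B\to\gamma\pi\pi\pi$ without a Hadronic Model}

\bigskip
{\bf Abstract}
\end{center}

{\small
The interference of $J^P=1^+$ and $2^+$ waves in $B\to\gamma\pi\pi\pi$ can
determine the CKM angle $\alpha$ with no bound state model, line shape or
calculated ratio of amplitudes. For topological reasons, an amplitude of fixed
photon helicity vanishes in some direction. We use this to prove that, at a
generic point of the Dalitz plot, the photon angular distribution fixes the
magnitude of the photon polarization. Given its sign, the distribution also
fixes any finite number of partial waves up to one common phase. If the decay
proceeds through the photon penguin and through annihilation graphs that do not
feed the $2^+$ wave, isospin then gives $e^{2i\alpha}$ as a ratio of
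determinants of charged and neutral $B$ amplitudes. We show that the charged
mode alone cannot do this, and we bound the shift caused by other graphs. The
results on polarization and partial waves apply equally to $B\to\gamma K\pi\pi$.
}

\bigskip\bigskip

A direct CP asymmetry yields a CKM phase only when the sizes and strong phases
of the interfering amplitudes are known. Atwood and Soni$^{1,2}$ proposed to
take the strong phases from the masses and widths of overlapping resonances,
and in this way to obtain $\alpha$ from $B^\pm\to\gamma a_{1,2}^\pm$. Their
method needs Breit--Wigner forms for the $a_1$ and $a_2$, a $\rho\pi$ model of
their decays, and a quark model for the penguin and annihilation amplitudes.
Here we keep their approximations for the weak transition and remove all three
hadronic inputs. The price is that a flavor-tagged neutral mode must be
measured as well. The reactions, each with its CP conjugate, are:
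\begin{align}
B^+&\to\gamma\,\pi^+(p_1)\,\pi^+(p_2)\,\pi^-(p_3), \label{rF}\\
B^0&\to\gamma\,\pi^0(p_1)\,\pi^+(p_2)\,\pi^-(p_3), \label{rG}\\
B^0&\to\gamma\,\pi^+(p_1)\,\pi^0(p_2)\,\pi^-(p_3). \label{rH}
\end{align}
The last two are one decay at two points of its Dalitz plot.

Later work on radiative decays has also needed hadronic input. Constraints on
$\alpha$ from $B\to\rho\gamma$ rates require the size of the annihilation
amplitude, taken from $B\to\gamma\ell\nu$ with factorization$^3$ or calculated
in the heavy quark expansion.$^4$ The photon polarization in three-hadron final
states is obtained from resonance models,$^5$ from an isobar fit,$^6$ or by
calibration against another decay.$^7$ A polarization has been extracted from
angular data alone when the hadrons are assumed to have $J=1$.$^8$ That
assumption excludes the interference of interest here. We shall show that, with
any finite mixture of spins and parities, the angular data give 1) the
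magnitude of the polarization, 2) the partial waves and 3) the angle $\alpha$.
To our knowledge none of these has been established before.

We work in the rest frame of the three pions and fix $s=(p_1+p_2+p_3)^2$ and a
point inside the Dalitz plot. Let $\hat k$ be the direction opposite to the
photon. Its polar angle $\theta$ is measured from the normal
$\hat n\propto\vec p_1\times\vec p_2$, and its azimuth $\phi$ from $\vec p_3$.
The amplitude for a photon of positive helicity is
\begin{equation}
F(\hat k)=(\hat e_\theta+i\hat e_\phi)\cdot\vec V(\hat k)
=\sum_{J\ge1}\sum_{K=-J}^{J}F_{J,K}\,e^{-iK\phi}\,d^J_{K1}(\theta),
\label{pw}
\end{equation}
where $\vec V$ is a continuous complex vector function on the sphere and $K$ is
the spin along $\hat n$. All the hadronic physics is in the numbers $F_{J,K}$,
which we leave arbitrary. Reflection in the decay plane is parity times a
rotation by $\pi$ about $\hat n$, and it multiplies a state of three
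pseudoscalars by $-1$. A wave therefore has parity$^9$ $(-1)^{K+1}$. In
particular, the $1^+$ and $2^+$ waves both have $K=\pm1$.

The same reflection sends $\hat k$ to its mirror image $\hat k'$
($\theta\to\pi-\theta$), reverses the photon helicity, and interchanges the two
chiralities of the photon penguin operator. With $W=|F|^2$, the distribution
thus takes the standard form$^{5,6}$
\begin{equation}
I(\hat k)=\frac{1+\lambda}{2}\,W(\hat k)+\frac{1-\lambda}{2}\,W(\hat k'),
\label{rate}
\end{equation}
where $\lambda$ is the photon polarization. This holds to all orders in QCD for
any mixture of the two penguin operators. With $\lambda=1$ it holds for any
mechanism that emits only positive helicity.

The essential observation is that $F$ must have a zero. Write
$\vec V=\vec V_1+i\vec V_2$ with $\vec V_{1,2}$ real, and form the real tangent
field
\[
\vec u=\vec V_1-(\hat k\cdot\vec V_1)\,\hat k+\hat k\times\vec V_2 .
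\]
Then $F=u_\theta+iu_\phi$. Every continuous tangent field on a sphere vanishes
somewhere (the hairy ball theorem), so $F(\hat k_0)=0$ for some $\hat k_0$.
Such dark directions are well known in optics.$^{10}$ Now consider the local
up-down asymmetry
\begin{equation}
{\cal A}(\hat k)\equiv\frac{I(\hat k)-I(\hat k')}{I(\hat k)+I(\hat k')}
=\lambda\,\frac{W(\hat k)-W(\hat k')}{W(\hat k)+W(\hat k')} .
\end{equation}
Suppose that
\begin{equation}
I(\hat k)+I(\hat k')>0\quad\mbox{for all }\hat k, \label{pos}
\end{equation}
which is a condition on the observed distribution alone. Then
$|{\cal A}|\le|\lambda|$ everywhere and ${\cal A}(\hat k_0)=-\lambda$. Hence
\begin{equation}
|\lambda|=\max_{\hat k}|{\cal A}(\hat k)| . \label{pol}
\end{equation}
{\it At every Dalitz point where (\ref{pos}) holds, the analyzing power reaches
unity in some direction, whatever the strong dynamics.}$^{11}$ No truncation in
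$J$ was used. The asymmetry between any finite bin and its mirror image is a
lower bound on $|\lambda|$. If $\vec V$ is smooth, a bin of size $\delta$ about
a zero falls short of $|\lambda|$ only by $O(\delta^2)$.

The sign of $\lambda$ is not fixed, because $I$ is unchanged by
\begin{equation}
\lambda\to-\lambda,\qquad F(\hat k)\to F(\hat k')^*,\qquad\mbox{i.e.}\quad
F_{J,K}\to(-1)^{J+1}F^*_{J,-K}. \label{mirror}
\end{equation}
Once a sign is chosen, and provided $\lambda\ne0$, eqn.~(\ref{rate}) gives
\begin{equation}
W(\hat k)=\frac{(1+\lambda)I(\hat k)-(1-\lambda)I(\hat k')}{2\lambda}.
\label{W}
\end{equation}

We next recover $F$ from its modulus. Assume that finitely many waves
contribute and let $N$ be the highest spin present; $N$ need not be known in
advance. Put $z=\tan(\theta/2)e^{i\phi}$ and $w=z^*$. By Wigner's formula,
$d^J_{K1}$ is $\cos^{2J}(\theta/2)$ times a combination of the powers
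$\tan^{2m+K-1}(\theta/2)$ with $0\le m\le J+1$ and $0\le m+K-1\le J-1$.
Multiplying by $e^{i(1-K)\phi}$ turns these powers into $z^mw^{m+K-1}$, so
\begin{equation}
e^{i\phi}F=\frac{f(z,w)}{(1+zw)^N},\qquad
\deg_zf\le N+1,\quad \deg_wf\le N-1, \label{poly}
\end{equation}
with $f$ a polynomial. There are $N(N+2)$ waves with $J\le N$ and equally many
allowed monomials, so the correspondence is one to one. By the same count, the
multiples of $1+zw$ are exactly the amplitudes with $J\le N-1$. Thus $1+zw$
does not divide $f$. We call $F$ {\it regular\/} if $f$ is irreducible and has
degree exactly $N+1$ in $z$.

Define $f^\dagger(z,w)=f(w^*,z^*)^*$, so that $W=ff^\dagger/(1+zw)^{2N}$. Let
$F$ be regular. Suppose that another amplitude, with polynomial $g$ and highest
spin $N'$, has the same modulus. Then
\[
ff^\dagger\,(1+zw)^{2N'}=gg^\dagger\,(1+zw)^{2N}.
\]
A polynomial identity that holds for $w=z^*$ holds for independent $z$ and $w$.
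The irreducible factor $1+zw$ divides none of $f,f^\dagger,g,g^\dagger$, so
$N'=N$ and $ff^\dagger=gg^\dagger$. By unique factorization $f$ divides either
$g$ or $g^\dagger$. The second is impossible, since
$\deg_zg^\dagger=\deg_wg\le N-1$. Hence $g=hf$ for a polynomial $h$ with
$hh^\dagger=1$, and $h$ is a constant phase.$^{12}$ Together with
eqns.~(\ref{pol}) and (\ref{W}) this proves the following. {\it If
$\lambda\ne0$, condition (\ref{pos}) holds and $F$ is regular, then the angular
distribution determines $\lambda$ and all the $F_{J,K}$, among all finite sets
of waves, up to a common phase and the replacement (\ref{mirror}).}

A fit for these parameters has no other flat direction. If $\delta I=0$ to
first order, its even and odd parts under the reflection give
$\delta\lambda\,[W(\hat k)-W(\hat k')]+2\lambda\,\delta W(\hat k)=0$. At
$\hat k_0$ both $W$ and $\delta W$ vanish, so $\delta\lambda=0$, and then
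$\delta W=0$ everywhere. Thus $f^\dagger\delta f+f\,\delta f^\dagger=0$, which
forces $\delta f=hf$ with $h+h^\dagger=0$. By (\ref{poly}) $h$ cannot depend on
$z$, so it is an imaginary constant.

Both conditions are generic. Let $N\ge2$, and fix all the waves arbitrarily
except the $1^+$ amplitudes $a=F_{1,1}$ and $b=F_{1,-1}$. Then
\[
f=r(z,w)+(a+bz^2)(1+zw)^{N-1},
\]
where $1+zw$ does not divide $r$. The three polynomials being combined have no
common factor. Their ratios $z^2$ and $r/(1+zw)^{N-1}$ are algebraically
independent, because the second has a pole at $zw=-1$ and so depends on $w$. By
Bertini's theorem,$^{13}$ $f$ is irreducible for all $(a,b)$ outside an
algebraic curve. Its degree in $z$ is $N+1$ for all but one value of $b$.
Condition (\ref{pos}) fails only if $F(\hat k)=F(\hat k')=0$ for some $\hat k$.
For $\cos\theta\neq0$ these are two linear equations for $(a,b)$ with
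determinant $\cos\theta$, and their solutions sweep out a set with two real
parameters. For $\cos\theta=0$ there is one equation for each $\phi$, giving
three real parameters. The exceptions therefore have measure zero in the four
real dimensions of $(a,b)$.

When only the $a_1$ and $a_2$ are present, regularity can be checked by hand.
In that case $f=f_0+f_2z^2+zw(f_1+f_3z^2)$, with
\begin{align*}
f_0&=F_{1,1}+F_{2,1}, & f_2&=F_{1,-1}+3F_{2,-1},\\
f_1&=F_{1,1}-3F_{2,1}, & f_3&=F_{1,-1}-F_{2,-1}.
\end{align*}
This is linear in $w$, so it is irreducible if its two coefficients have no
common root in $z$. Hence $F$ is regular when
$f_0f_3(f_0f_3-f_1f_2)\neq0$. Each of the three factors is at most linear in
the $a_1$ production amplitude. Their constant terms are $F_{2,1}$, $-F_{2,-1}$
and $8F_{2,1}F_{2,-1}$. Wherever both $a_2$ components are nonzero, at most
three values of that complex amplitude are exceptional.

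We now turn to the weak phase. Let $F$ be the amplitude of reaction (\ref{rF}),
and let $G$ and $H$ be $-\sqrt2$ times those of (\ref{rG}) and (\ref{rH}). A
bar denotes the CP conjugate reaction, with all momenta and the photon helicity
reversed. After a common factor is removed, CKM unitarity gives
\begin{equation}
X=P^X+e^{-i\alpha}\,T^X,\qquad \bar X=P^X+e^{i\alpha}\,T^X,\qquad X=F,G,H,
\label{PT}
\end{equation}
where $P$ accompanies $V_{tb}^*V_{td}$ and $T$ accompanies $V_{ub}^*V_{ud}$. In
addition to isospin symmetry we assume:
\begin{itemize}
\item[(a)] $B^+$ and $B^0$ emit photons of positive helicity, so $\lambda=1$.
\item[(b)] The $P^X$ are matrix elements of the photon penguin operator.
\item[(c)] The $T^X$ have no $2^+$ component.
\end{itemize}
These are the approximations of Refs.~1 and 2, extended to the $B^0$. They hold
when the penguin is supplemented by annihilation or $W$ exchange with the
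photon radiated from the initial light quark.$^{14}$ The pions then come from a
local current, which cannot carry $J=2$. The $T^X$ are otherwise arbitrary.
They may have any strong phases and any Dalitz dependence, and need not be
related to one another.

By (a), $B^0$ and $\bar B^0$ decays do not interfere. Tagged, time-integrated
samples are therefore known mixtures of the two distributions and can be
unfolded. So all six amplitudes in (\ref{PT}), if regular, are measurable, each
up to its own unknown phase.

The penguin operator is an isodoublet, as is $(B^+,B^0)$. For pions with
Cartesian isospin indices $i,j,l$, its general matrix element is an entry of
\[
U_1\,\delta^{jl}\tau^i+U_2\,\delta^{li}\tau^j+U_3\,\delta^{ij}\tau^l
+iU_0\,\epsilon^{ijl}.
\]
The row is that of the $d$ quark and the column that of the spectator. The
$U$'s are arbitrary functions of the momenta, and $U_0$ describes isoscalar
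final states. Contracting with $(1,\mp i,0)/\sqrt2$ for $\pi^\pm$ and $(0,0,1)$
for $\pi^0$ gives
\[
P^F=\sqrt2(U_1+U_2),\qquad P^G=\sqrt2(U_1+U_0),\qquad P^H=\sqrt2(U_2-U_0).
\]
Thus, wave by wave,
\begin{equation}
P^F=P^G+P^H . \label{sum}
\end{equation}

The combination $F-G-H$ is free of the penguin,$^{15}$ but it cannot be formed
until the relative phases of its terms are known. The two components of the
$2^+$ wave supply them. Define, for $K=\pm1$,
\begin{equation}
D=\begin{vmatrix}G_{2,1}&G_{2,-1}\\ H_{2,1}&H_{2,-1}\end{vmatrix},\qquad
Z_K=\frac{1}{F_{2,1}\,D}
\begin{vmatrix}
G_{2,1}&G_{2,-1}&G_{1,K}\\
H_{2,1}&H_{2,-1}&H_{1,K}\\
F_{2,1}&F_{2,-1}&F_{1,K}
\end{vmatrix},
\label{Z}
\end{equation}
and define $\bar Z_K$ in the same way from the barred amplitudes. $Z_K$ does
not change when $F$, $G$ and $H$ are multiplied by three independent complex
numbers, so it is an observable. If $D\ne0$ there are unique $x,y$ such that
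$F_{2,\pm1}=xG_{2,\pm1}+yH_{2,\pm1}$. Subtracting rows gives
\begin{equation}
Z_K=\frac{F_{1,K}-xG_{1,K}-yH_{1,K}}{F_{2,1}} . \label{Zxy}
\end{equation}
We may evaluate this with the phases of eqn.~(\ref{PT}). Then (c) and
(\ref{sum}) imply $x=y=1$, and the penguin cancels in the numerator. With
$t_K=(T^F-T^G-T^H)_{1,K}$ we find
$Z_K=e^{-i\alpha}t_K/P^F_{2,1}$ and $\bar Z_K=e^{i\alpha}t_K/P^F_{2,1}$.
Therefore
\begin{equation}
e^{2i\alpha}=\bar Z_K/Z_K . \label{main}
\end{equation}
This is our main result. {\it Under (a)--(c), the angular distributions
determine $\alpha$ modulo $\pi$ at any one Dalitz point where the six
amplitudes are regular and $D$, $F_{2,1}$ and $t_K$ are nonzero.} Only the
shapes of the distributions enter. Branching ratios, production asymmetries and
the relative normalization of the charged and neutral samples all cancel. The
assumptions can be partly tested, since $\bar Z_K/Z_K$ must have unit modulus
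and must be the same for both $K$ and at all Dalitz points.

One expects $t_K\ne0$ because annihilation is color allowed for $B^+$ and color
suppressed for $B^0$. To see that no symmetry forces $D$ to vanish, take
$a_2\to\rho\pi$ as an example. Its amplitude is the polarization tensor
contracted with $\vec p_1\times\vec p_2$ and with a complex vector $\vec v$ in
the decay plane. The $K=\pm1$ waves are proportional to the circular components
of $\vec v$, so $D\propto\hat n\cdot(\vec v^{\,G}\times\vec v^{\,H})$. Let
$\Pi_1^{-1}=(p_2+p_3)^2-m_\rho^2+im_\rho\Gamma_\rho$, and cyclically. The
isospin couplings give $\vec v^{\,G}=\Pi_3\vec p_3-\Pi_2\vec p_2$ and
$\vec v^{\,H}=\Pi_1\vec p_1-\Pi_3\vec p_3$. Using $\sum\vec p_i=0$,
\begin{equation}
\vec v^{\,G}\times\vec v^{\,H}=\Pi_1\Pi_2\Pi_3\,
(s+3m_\pi^2-3m_\rho^2+3im_\rho\Gamma_\rho)\;\vec p_1\times\vec p_2 ,
\end{equation}
which vanishes nowhere inside the Dalitz plot. This model plays no part in
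eqn.~(\ref{main}), where $D$ is taken from the data.

Neither the sum rule nor assumption (c) can be dispensed with. For any
$\alpha'$ with $\sin\alpha'\ne0$, the substitution$^{16}$
\begin{equation}
T'=T\,\frac{\sin\alpha}{\sin\alpha'},\qquad
P'=P+T\cos\alpha-T'\cos\alpha'
\end{equation}
gives $P'+e^{\mp i\alpha'}T'=P+e^{\mp i\alpha}T$ and preserves (a) and (c).
Only eqn.~(\ref{sum}) excludes it. {\it No amount of $B^\pm$ data, therefore,
determines $\alpha$ without outside information on $P$ or $T$.} If instead (c)
is dropped, choose real $\mu,\nu$ with
$e^{i(\alpha-\alpha')}=\mu+\nu e^{-i\alpha'}$. Then $P'=\mu P$ and
$T'=T+\nu P$, with the angle $\alpha'$, respect (\ref{sum}) and change each
amplitude only by an overall phase.

In the full Standard Model, QCD penguins and quark loops violate (b) and (c).
Their effect can be bounded, because eqns.~(\ref{PT}) and (\ref{Zxy}) remain
valid. The numerator of (\ref{Zxy}) becomes $e^{-i\alpha}t_K+e_K$, where
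\[
e_K=(P^F-P^G-P^H)_{1,K}-(x-1)G_{1,K}-(y-1)H_{1,K},
\]
and the denominator becomes $P^F_{2,1}+e^{-i\alpha}T^F_{2,1}$. Suppose that
$|e_K|,|\bar e_K|\le r_1|t_K|$ and $|T^F_{2,1}|\le r_2|P^F_{2,1}|$, with
$r_{1,2}<1$. Since $|\arg(1+\xi)|\le\arcsin|\xi|$ for $|\xi|<1$, the measured
angle $\alpha_{\rm eff}=\frac12\arg(\bar Z_K/Z_K)$ obeys, modulo $\pi$,
\begin{equation}
|\alpha_{\rm eff}-\alpha|\le\arcsin r_1+\arcsin r_2 . \label{bound}
\end{equation}
A correction that multiplies the $1^+$ and $2^+$ waves of a reaction by the
same factor has no effect at all. If $r_2=0$ and $e_K=\bar e_K=\kappa t_K$ with
$\kappa$ real, then $\alpha_{\rm eff}=\arg(e^{i\alpha}+\kappa)$. A known
$\kappa$ is then removed by solving
$\sin(\alpha-\alpha_{\rm eff})=\kappa\sin\alpha_{\rm eff}$.

We have not calculated $r_{1,2}$ for three pions. As a rough guide only, the
$B\to\rho\gamma$ amplitudes of Ref.~4 would suggest$^{17}$ $r_1\sim0.3$ and
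$r_2\sim0.06$. The bound (\ref{bound}) would then be about $20^\circ$, most of
it from a term of the $\kappa$ type. The same term affects the methods based on
rates, and Ref.~3 proposes to calibrate it with $b\to s$ decays. A precise
measurement will thus still need hadronic information, but only for this
correction and no longer for the leading amplitudes.

The same formalism gives exact statements about the CP asymmetries, which are
collected in Table~1. For $\lambda=1$ the local asymmetry
$(I-\bar I)/(I+\bar I)$ equals $-1$ at a zero of $F$ and $+1$ at a zero of
$\bar F$, unless the two vanish together. For $\sin\alpha\ne0$ that would
require a common zero of $P^F$ and $T^F$. Barring this coincidence, {\it the
local CP asymmetry reaches $\pm100\%$ at every Dalitz point.} This happens
where the rate is small, so it does not by itself reduce the number of $B$
mesons needed.

Three of the integrated asymmetries of Ref.~1 need to be revised. With $1^+$
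and $2^+$ waves only, $K$ is odd, and $I$ is invariant under $\phi\to\phi+\pi$.
This operation reverses the components of the photon momentum in the decay
plane and leaves the normal component alone. The weights that define
$\epsilon_{fb}$, $\epsilon_t$ and $\zeta_{fb}$ in Ref.~1 are all odd under it,
so these observables vanish for $a_1$--$a_2$ interference.$^{18}$ A triple
product asymmetry that survives is easily found. Averaged over $\phi$, the
interference term in $W$ is
\[
(R_1+R_{-1})\cos^3\theta+\tfrac12(R_1-R_{-1})(3\cos^2\theta-1),\qquad
R_K={\rm Re}\,(F_{1,K}F_{2,K}^*).
\]
The pure $1^+$ term is quadratic in $\cos\theta$, and by (c) the pure $2^+$
term cancels in $I-\bar I$. Hence
\begin{equation}
\epsilon_3\equiv\int\frac{d\Omega}{4\pi}\,
\frac{5\cos^3\theta-3\cos\theta}{2}\,(I-\bar I)
=\frac{4}{35}\,\sin\alpha\;{\rm Im}\sum_{K=\pm1}T^F_{1,K}\,(P^F_{2,K})^* ,
\label{e3}
\end{equation}
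where the identical pions are ordered by energy to fix the sign of $\hat n$.

These results establish what the distributions determine. We have not studied
backgrounds, binning or the number of events required. Since
eqn.~(\ref{main}) calls for tagged samples of a rare decay, we do not claim
that it will compete in precision with $B\to\pi\pi$, $\rho\pi$ and $\rho\rho$.
Its interest is that it measures the phase of the radiative $b\to d$ penguin
relative to the tree amplitude, independently of the $B^0$--$\bar B^0$ mixing
phase. Eqn.~(\ref{pol}) and the reconstruction of the partial waves use neither
isospin nor (a)--(c). They can be tried on $B^+\to\gamma K^+\pi^-\pi^+$, where
large samples already exist,$^{19}$ as a check of the isobar analyses.

\bigskip\bigskip
\leftline{\bf References}

\begin{enumerate}

\item D. Atwood and A. Soni, SLAC-PUB-6524, hep-ph/9406391. Our remarks refer
to the preprint.

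\item D. Atwood and A. Soni, hep-ph/9401347.

\item D. Pirjol, hep-ph/0006315.

\item M. Beneke, Th. Feldmann and D. Seidel, hep-ph/0412400, and references
therein.

\item M. Gronau, Y. Grossman, D. Pirjol and A. Ryd, Phys.\ Rev.\ Lett.\
{\bf88}, 051802 (2002); M. Gronau and D. Pirjol, Phys.\ Rev.\ D{\bf66}, 054008
(2002); D{\bf96}, 013002 (2017).

\item V. Bell\'ee {\it et al}., Eur.\ Phys.\ J.\ C{\bf79}, 622 (2019).

\item E. Kou, A. Le Yaouanc and A. Tayduganov, Phys.\ Lett.\ B{\bf763}, 66
(2016); W. Wang, F.-S. Yu and Z.-X. Zhao, arXiv:1909.13083.

\item For $B\to\gamma\phi K$ see D. Atwood, T. Gershon, M. Hazumi and A. Soni,
hep-ph/0701021, Sec.~IV, where a sign ambiguity also appears. For the neutrino
helicity in $\tau\to3\pi\nu$ see J.H. K\"uhn and E. Mirkes, Z.\ Phys.\
C{\bf56}, 661 (1992); OPAL Collaboration, Z.\ Phys.\ C{\bf67}, 45 (1995).

\item S.M. Berman and M. Jacob, Phys.\ Rev.\ {\bf139}, B1023 (1965).

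\item See e.g.\ {\it Geometry and Topological Photonics}, arXiv:2206.11231;
{\it Polarizations Underdescribe Vectorial Electromagnetic Waves},
arXiv:2406.06132; H. Park, arXiv:2609.29483.

\item Isolated points of unit analyzing power have long served as absolute
standards in nuclear scattering: G.R. Plattner and A.D. Bacher, Phys.\ Lett.\
B{\bf36}, 211 (1971).

\item Factorization of polynomials underlies the ambiguities of E. Barrelet,
Nuovo Cim.\ A{\bf8}, 331 (1972). The use of irreducibility in two variables
comes from image reconstruction: Yu.M. Bruck and L.G. Sodin, Opt.\ Commun.\
{\bf30}, 304 (1979). For two-meson photoproduction see arXiv:2306.17779. In our
case the unequal degrees in eqn.~(\ref{poly}), which reflect the photon
helicity, also remove the conjugate solution.

\item We use the following form. If complex polynomials $g_0,g_1,g_2$ in two
variables have no common factor, and $g_1/g_0$ and $g_2/g_0$ are algebraically
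independent, then $\sum c_ig_i$ is irreducible for all $(c_0:c_1:c_2)$ outside
a proper algebraic subset. See J.-P. Jouanolou, {\it Th\'eor\`emes de Bertini
et applications} (Birkh\"auser, 1983), Theorem 6.3.

\item For the helicity of the annihilation amplitude see Ref.~2 and B.
Grinstein and D. Pirjol, hep-ph/0002216. An amplitude of the opposite helicity
enters the unmixed distributions only quadratically.

\item The use of isospin to cancel penguins goes back to M. Gronau and D.
London, Phys.\ Rev.\ Lett.\ {\bf65}, 3381 (1990). It was combined with
three-pion interference by A.E. Snyder and H.R. Quinn, Phys.\ Rev.\ D{\bf48},
2139 (1993). In those methods mixing relates the $B$ and $\bar B$ phases; here
the $2^+$ wave does.

\item This is the reparametrization freedom discussed by D. London, N. Sinha
and R. Sinha, Phys.\ Rev.\ D{\bf60}, 074020 (1999), and by F.J. Botella and
J.P. Silva, Phys.\ Rev.\ D{\bf71}, 094008 (2005).

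\item In Eqs.~(13)--(15) of Ref.~4 the top-sector amplitudes for $\rho^+$ and
$\rho^0$ differ by 4\%. The ratios of up-sector to top-sector amplitudes are
$0.24-0.12i$ and $-0.06-0.11i$, and the CKM ratio is $0.46$. We took
$r_1\sim0.04/(0.46\times0.30)$ and $r_2\sim0.46\,|0.06+0.11i|$, allowing no
cancellation between the $1^+$ and $2^+$ waves.

\item The spin-2 decay amplitude in Eq.~(11) of Ref.~1 contracts the
polarization tensor with two momenta in the decay plane. It therefore has even
$K$ and describes $J^P=2^-$, which is why nonzero values could arise there. A
$2^+$ amplitude requires a Levi-Civita tensor.

\item R. Aaij {\it et al}., LHCb Collaboration, Phys.\ Rev.\ Lett.\ {\bf112},
161801 (2014); see also M. Bachmayer, EPFL thesis 10426 (2025).

\end{enumerate}

\bigskip

\noindent{\bf Table 1}: Results derived in the text and the conditions under
which they hold. The first three rows also require the genericity conditions
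stated there. Isospin and a finite number of waves are assumed in the first.

\begin{center}
\small
\begin{tabular}{|l|c|l|c|}
\hline
Observable & Result & Conditions & Ref.~1\\
\hline
$\bar Z_K/Z_K$ & $e^{2i\alpha}$ & (a), (b), (c) & --\\
$\max|{\cal A}|$ & $|\lambda|$ & eqn.~(\ref{rate}) & --\\
$\max|I-\bar I|/(I+\bar I)$ & 100\% & (a) & --\\
$\epsilon_3$ & eqn.~(\ref{e3}) & (a), (c); $1^+,2^+$ only & --\\
$\epsilon_{fb}$ & 0 & $1^+,2^+$ only & 7--11\%\\
$\epsilon_t$ & 0 & $1^+,2^+$ only & 7--10\%\\
$\zeta_{fb}$ & 0 & $1^+,2^+$ only & 20--25\%\\
\hline
\end{tabular}
\end{center}

\end{document}
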